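\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\begin{center}
{\Large\bf Classification and Scattering of Solitons in a Noncommutative Sigma Model in 2+1 Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify the solitons of the noncommutative modified $U(n)$ sigma model, allowing poles of any order and position in the dressing factor. They correspond one-to-one to ADHM data, and we give the field and its energy in closed form. For $n\ge2$ we assume a Ward-type fall-off condition, and for $n=1$ only finite energy. As an application we determine, at finite noncommutativity, the asymptotic states of Wolf's $U(2)$ soliton-antisoliton configurations with $N\ge3$ lumps. These scatter by the angle $\pi/N$, and for $N\ge4$ the lumps turn into Abelian solitons. For the $U(1)$ model itself we prove that there are no soliton-antisoliton configurations and that solitons never scatter.
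\end{abstract}

\section{Introduction}

Making space noncommutative changes the list of solitons that a field theory supports. On the Moyal plane a lump cannot shrink to a point, and even $U(1)$-valued fields form lumps. Few models allow one to follow the collision of such objects exactly. The main example in $2+1$ dimensions is the deformation of Ward's modified sigma model \cite{Ward}, which describes $D2$-branes of the open $N=2$ string in a $B$-field \cite{LPS}.

Its known solitons come from the dressing method. Lechtenfeld and Popov treated simple poles \cite{LP1} and a double pole \cite{LP2}. Wolf \cite{W} extended the latter solutions to $U(n)$ and found soliton-antisoliton configurations, whose scattering he read off from the commutative limit \cite{Io}. Zhu \cite{Zhu} obtained further families by B\"acklund transformations, and Domrin \cite{Do} analysed static solutions of finite rank. To our knowledge the set of all solitons has not been described. It was also left open in \cite{LP2,W} whether higher-order poles can produce Abelian scattering or Abelian soliton-antisoliton configurations. The two-soliton sector suggested that there is no such scattering \cite{KLP}.

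More is known in the commutative model. Anand \cite{An} derived a closed form for a large class of solitons from holomorphic bundles, and Dai and Terng \cite{DT} obtained all solitons by a recursive limiting procedure. A related matrix method is due to Dimakis and M\"uller-Hoissen \cite{DM}. Ioannidou and Manton \cite{IM} showed that the energy of the double-pole solutions at rest is a multiple of $8\pi$.

In this paper we replace the step-by-step dressing by one formula, valid for all $n\ge1$, and prove that it yields every soliton exactly once. The formula is of the same type as Anand's, and the resolvent algebra behind it is familiar from Wilson's work \cite{Wi}. As for noncommutative instantons \cite{NS}, only one of the two ADHM stability conditions is needed. The idea of recovering the data from decaying zero modes is taken from the inverse ADHM construction \cite{CG}.

Section 2 fixes the model and the notion of soliton. Section 3 contains the construction and the energy formula, and section 4 the proof of completeness. In section 5 we follow the configurations of \cite{W} to large times. Section 6 settles both Abelian questions.

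\section{The model and its solitons}

{\bf Field equation.} We use the conventions of \cite{W}. The coordinates act on the Fock space $\Hs$, with $[x,y]=i\theta$, $\theta>0$, $z=x+iy=\sqrt{2\theta}\,a$ and $\bar z=z^\dagger$. We put
\[
\partial_x=\tfrac i\theta\ad y,\quad \partial_y=-\tfrac i\theta\ad x,\quad u=\tfrac12(t+y),\quad v=\tfrac12(t-y),\quad \partial_{u,v}=\partial_t\pm\partial_y .
\]
Operators are identified with their Weyl symbols. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for the Schatten norms, scaled so that $\|\cdot\|_2$ is the $L^2$ norm of the symbol. The field $\Phi(t)$ is a unitary operator on $\Hs\otimes\C^n$. Its equation and energy are
\begin{equation}\label{fe}
\partial_x(\Phi^{-1}\partial_x\Phi)-\partial_v(\Phi^{-1}\partial_u\Phi)=0,\qquad E=\tfrac12\|\partial_t\Phi\|_2^2+\tfrac12\|\nabla\Phi\|_2^2 .
\end{equation}

A solution has finite energy if its first derivatives are continuous in $t$ with respect to $\|\cdot\|_2$. Such a solution is determined by its Cauchy data. Indeed, (\ref{fe}) reads
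\[
(\nabla^2-\partial_t^2)\Phi=\partial_x\Phi\,\Phi^\dagger\partial_x\Phi-\partial_v\Phi\,\Phi^\dagger\partial_u\Phi .
\]
Since $\|\cdot\|\le c\|\cdot\|_2$, the right side is locally Lipschitz in the $L^2$ norms of the field and its first derivatives. The energy inequality for the wave equation and Gronwall's lemma then apply to the difference of two solutions.

\head{Linear system} With $A=\Phi^{-1}\partial_u\Phi$ and $B=\Phi^{-1}\partial_x\Phi$, equation (\ref{fe}) is the compatibility condition of
\begin{equation}\label{lax}
(\zeta\partial_x-\partial_u)\psi=A\psi,\qquad(\zeta\partial_v-\partial_x)\psi=B\psi .
\end{equation}
We require
\begin{equation}\label{real}
\psi(\zeta)\psi(\bar\zeta)^\dagger=\psi(\bar\zeta)^\dagger\psi(\zeta)=1,\qquad\psi(\infty)=1,\qquad\psi(0)=\Phi^{-1}.
\end{equation}
Introduce
\[
\eta(\zeta)=v+\zeta x+\zeta^2u,\qquad \delta=\ad\eta=i\theta\bigl(\zeta\partial_y-\tfrac12(\zeta^2-1)\partial_x\bigr).
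\]
Eliminating $\partial_t$ from (\ref{lax}) gives
\begin{equation}\label{int}
L\psi=\psi\eta,\qquad L=\eta+Q,\qquad Q=\tfrac{i\theta}2(\zeta A+B).
\end{equation}
Hence $\D s:=Ls-s\eta=\delta s+Qs$ satisfies $\D(\psi s)=\psi\,\delta s$.

Let $\C_+$ be the upper half-plane. We have $[\eta(\mu),\eta(\mu)^\dagger]=\theta(1+|\mu|^2)\im\mu$. For $\mu\in\C_+$ and $c\in\C$, the operator $\eta(\mu)-c$ is therefore a multiple of a shifted and squeezed annihilation operator. It is onto and has a Gaussian null vector, and its adjoint has a compact left inverse.

\head{Symbol classes} Let $\Gamma^m$ consist of the smooth matrix symbols whose $k$-th derivatives are $O(r^{m-k})$, where $r^2=x^2+y^2$. We use three standard facts. The first two are in \cite[Ch.~IV]{Sh}.
\begin{itemize}
\item[(S1)] The operator product maps $\Gamma^m\times\Gamma^{m'}$ continuously to $\Gamma^{m+m'}$, and its difference from the pointwise product maps continuously to $\Gamma^{m+m'-2}$. Elements of $\Gamma^m$ are bounded for $m\le0$ and in the $q$-th Schatten class for $m<-2/q$.
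\item[(S2)] Let $\Delta\in\Delta_0+\Gamma^0$, with $\Delta_0$ linear in $x,y$ and pointwise invertible for $r\ne0$. Then the generalized eigenvectors of $\Delta$ are Schwartz vectors. If $\Delta$ and $\Delta^\dagger$ have no null vectors, then $\Delta^{-1}\in\Gamma^{-1}$, with symbol $\Delta_0^{-1}+O(r^{-2})$.
\item[(S3)] For non-real $\zeta$, $\delta$ is a Cauchy--Riemann operator. It maps $\Gamma^{-2/3}$ bijectively onto $\Gamma^{-5/3}$. The inverse is convolution with the Cauchy kernel and is holomorphic in $\zeta$. Solutions of $\delta f=0$ that are $o(r)$ are constant.
\end{itemize}

\head{Solitons} A \emph{soliton} is a finite-energy solution for which (\ref{lax}) and (\ref{real}) have a solution
\begin{equation}\label{rat}
\psi=1+\sum_{\alpha,k}\frac{R_{\alpha k}}{(\zeta-\mu_k)^\alpha}
\end{equation}
with finitely many bounded operators $R_{\alpha k}$. This is the general dressing ansatz of \cite{LP2,W}. The poles may have any order and lie in either half-plane, and the $R_{\alpha k}$ may have any rank.

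For $n\ge2$ we impose in addition the \emph{fall-off condition} that at $t=0$ each $R_{\alpha k}$ is a constant matrix plus an element of $\Gamma^{-1}$. This is Ward's boundary condition \cite{Ward,DT}, imposed here on $\psi$ and its spatial derivatives. For $n=1$ it will be proved in section 6.

The constant part $g(\zeta)$ of $\psi$ also satisfies the reality condition. Replacing $\psi$ by $\psi g^{-1}$ and $\Phi$ by $g(0)\Phi$, we may assume $R_{\alpha k}\in\Gamma^{-1}$, and hence $Q\in\Gamma^{-2}$. We then call the soliton \emph{normalized}. Its $\psi$ is unique, because $\delta(\psi_1^{-1}\psi_2)=0$ for any two of them.

\section{Solitons from ADHM data}

{\bf Matrix data.} A \emph{datum} of size $N$ consists of constant matrices $M$, $C$, $I$, $J$, of sizes $N\times N$, $N\times N$, $N\times n$, $n\times N$, such that
\begin{itemize}
\item[(i)] $[M,C]=IJ$;
\item[(ii)] the eigenvalues $\mu_1,\dots,\mu_N$ of $M$ lie in $\C_+$;
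\item[(iii)] no nonzero subspace of $\ker J$ is invariant under both $M$ and $C$.
\end{itemize}
Data related by a change of basis in $\C^N$ are equivalent. Let $\mathcal M_{n,N}$ be the set of equivalence classes.

After transposition, (i) and (iii) define the moduli space of framed torsion-free sheaves on $\C P^2$ of rank $n$ and second Chern class $N$. This is a smooth complex manifold of dimension $2nN$ \cite[Chs.~1--3]{Na}, and $\mathcal M_{n,N}$ is an open subset of it. For $n=1$, conditions (i) and (iii) force $I=0$, and $\mathcal M_{1,N}$ is the Hilbert scheme of $N$ points on $\C_+\times\C$ \cite{Na}.

Define the non-negative matrices
\[
G=\int_0^\infty e^{iMs}II^\dagger e^{-iM^\dagger s}\,ds,\qquad K=\int_0^\infty e^{-iM^\dagger s}J^\dagger Je^{iMs}\,ds .
\]
They satisfy $MG-GM^\dagger=iII^\dagger$ and $M^\dagger K-KM=-iJ^\dagger J$. With $D=C-v-Mx-M^2u=C-\eta(M)$ we put
\[
\Delta=\begin{pmatrix}D&G\\-K&D^\dagger\end{pmatrix},\quad
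\bM=\begin{pmatrix}M&0\\0&M^\dagger\end{pmatrix},\quad
\bI=\begin{pmatrix}I\\ iJ^\dagger\end{pmatrix},\quad \bJ=(J,\ iI^\dagger).
\]
Then $\Delta+\eta(\bM)$ is a constant matrix. If $\sigma$ exchanges the two blocks, then
\begin{equation}\label{alg}
[\bM,\Delta]=\bI\bJ,\qquad\Delta^\dagger=\sigma\Delta\sigma,\qquad\bM^\dagger=\sigma\bM\sigma,\qquad\bJ^\dagger=-i\sigma\bI .
\end{equation}

\head{Solution formula} \emph{For every datum and every $\theta>0$, the operator $\Delta$ is invertible at all times, and}
\begin{equation}\label{main}
\Phi=1+\bJ\bM^{-1}\Delta^{-1}\bI,\qquad\psi=1+\bJ\Delta^{-1}(\zeta-\bM)^{-1}\bI
\end{equation}
\emph{is a normalized soliton with energy}
\begin{equation}\label{energy}
E=4\pi\sum_{j=1}^N\bigl(1+|\mu_j|^{-2}\bigr)\im\mu_j .
\end{equation}
Equivalent data clearly give the same $\Phi$. We now prove the three assertions in turn.

\head{Regularity} The linear part of $\Delta$ has the eigenvalues $-\eta_0(\mu)$, where $\eta_0(\mu)=\mu x+\frac12(\mu^2-1)y$ and $\mu$ runs through the $\mu_j$ and $\bar\mu_j$. These do not vanish for $r\neq0$. By (S2) and (\ref{alg}) it suffices to exclude Schwartz solutions of
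\[
Df+Gg=0,\qquad D^\dagger g=Kf .
\]
Pairing with $g$ and $f$ gives $\langle g,Gg\rangle+\langle f,Kf\rangle=0$. So $Gg$, $Kf$, $Df$ and $D^\dagger g$ all vanish.

Let $V\subset\C^N$ be the smallest $M$-invariant subspace with $f\in\Hs\otimes V$. From $Kf=0$ we get $V\subset\ker J$, so $[M,C]$ vanishes on $V$. Hence $CM^kf=M^kCf=M^k\eta(M)f\in\Hs\otimes V$, and $V$ is invariant under $C$. By (iii), $f=0$.

In the same way, $g$ takes values in a subspace of $\ker I^\dagger$ that is invariant under $M^\dagger$ and $C^\dagger$, and on which they commute. Make them simultaneously triangular there. The last nonzero component of $g$ would be annihilated by some $(\eta(\mu_j)-c)^\dagger$, which is injective. So $g=0$, and $F:=\Delta^{-1}\in\Gamma^{-1}$.

\head{Linear equations} Put $\bR=(\zeta-\bM)^{-1}$ and $Y=\bJ F$. From (\ref{alg}) we have $\bR\bI\bJ\bR=\bR\Delta-\Delta\bR$, and therefore
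\begin{equation}\label{key}
\psi\,\bJ\bR=Y\bR\Delta .
\end{equation}
Also $\psi(\bar\zeta)^\dagger=1-\bJ\bR F\bI$ by (\ref{alg}). Multiplying (\ref{key}) by $F\bI$ gives $\psi(\zeta)\psi(\bar\zeta)^\dagger=1$. This inverse is two-sided because $\psi-1$ is compact. Thus (\ref{real}) holds.

Next we use $\partial_vF=F^2$, $\partial_xF=F\bM F$, $\partial_uF=F\bM^2F$ and $F\bI\bJ F=[F,\bM]$. With $j_k=\bJ F\bM^kF\bI$ these give
\begin{equation}\label{Y}
(\zeta\partial_x-\partial_u)(Y\bR)=j_1Y\bR+\partial_xY,\qquad(\zeta\partial_v-\partial_x)(Y\bR)=j_0Y\bR+\partial_vY .
\end{equation}
Multiplying by $\bI$ yields (\ref{lax}) with $A=j_1=\partial_x(Y\bI)$ and $B=j_0=\partial_v(Y\bI)$. Setting $\zeta=0$ identifies $A$ and $B$ with $\Phi^{-1}\partial_u\Phi$ and $\Phi^{-1}\partial_x\Phi$, and $\partial_vA=\partial_xB$ is (\ref{fe}). Equation (\ref{key}) at $\zeta=0$ gives in addition $\Phi^{-1}\partial_v\Phi=j_{-1}$. All $j_k$ lie in $\Gamma^{-2}$ and depend smoothly on $t$, so the energy is finite.

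\head{Energy} We have $E=-\frac14\int\tr(j_1^2+2j_0^2+j_{-1}^2)\,dx\,dy$, where $\tr$ is the matrix trace. Write $\simeq$ for equality up to an integrable function with integral zero.

If $f\in\Gamma^m$, $g\in\Gamma^{m'}$ and $m+m'\le-2$, then $\tr[f,g]\simeq0$. To see this, approximate $f$ in $\Gamma^{m+1}$ by compactly supported symbols. For these the integral vanishes, and by (S1) the integrands converge in $\Gamma^{-3}\subset L^1$.

Put $\tau_{kl}=\tr(F\bM^kF\bM^l)\simeq\tau_{lk}$. Then
\[
\tr j_k^2\simeq\tr\bigl(\bM^k[F,\bM]\bigr)^2\simeq2(\tau_{k+1,k+1}-\tau_{k,k+2}).
\]
Moreover $\partial_x\tr(F\bM^l)=\tau_{1l}$ and $2\partial_y\tr(F\bM^l)=\tau_{2l}-\tau_{0l}$. It follows that
\[
\tr(j_1^2+2j_0^2+j_{-1}^2)\simeq-2\partial_x\tr\bigl(F(\bM^2-1)^2\bM^{-1}\bigr)+4\partial_y\tr\bigl(F(\bM^2-1)\bigr).
\]
On a large circle $F=-\eta_0(\bM)^{-1}+O(r^{-2})$. Each eigenvalue $\mu$ of $\bM$ therefore contributes the flux
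\[
4(\mu-\mu^{-1})\oint\frac{d\eta_0}{\eta_0}=8\pi i\,(\mu-\mu^{-1})\operatorname{sgn}\im\mu .
\]
Summing over the $\mu_j$ and $\bar\mu_j$ gives (\ref{energy}). If all $\mu_j$ equal $i$, then $E=8\pi N$, whatever the order of the poles.

\head{Examples} Take $N=1$, $M=i$, $C=iz_0$, $J=\sqrt2\,\varepsilon$ and $I=\sqrt2\,\rho\,\omega^\dagger$, with orthonormal $\varepsilon,\omega\in\C^n$ and $\rho\ge0$. Then
\begin{equation}\label{one}
\Delta=\begin{pmatrix}-i(z-z_0)&\rho^2\\-1&i(\bar z-\bar z_0)\end{pmatrix}.
\end{equation}
For $\rho>0$ one finds $\Phi=(1-2\omega\omega^\dagger)(1-2P)$, where $P$ projects onto the range of $\rho\varepsilon-(z-z_0)\omega$. This is the static $\C P^1$ lump of size $\rho$. For $\rho=0$ one finds the Abelian soliton $\Phi=1-2|z_0\rangle\langle z_0|\,\varepsilon\varepsilon^\dagger$, where $|z_0\rangle$ is the unit coherent state at $z_0$.

\section{Completeness of the construction}

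In this section we prove the converse. \emph{Every normalized soliton is given by (\ref{main}), for a datum that is unique up to equivalence.} The moduli space of normalized solitons is thus the disjoint union of the $\mathcal M_{n,N}$. It does not depend on $\theta$, and time evolution acts on it by $C\mapsto C-\frac t2(1+M^2)$.

We work at $t=0$. For meromorphic symbol-valued functions of $\zeta$, we write $f\equiv g$ if $f-g$ is holomorphic in $\C_+$.

\head{Zero modes} Let $\U$ be the space of finite sums
\[
s=\sum_{\alpha\ge1,\;k}\frac{s_{\alpha k}}{(\zeta-\nu_k)^\alpha},\qquad\nu_k\in\C_+,
\]
whose coefficients are $n\times1$ columns in $\Gamma^{-2/3}$ and which satisfy $\D s\equiv0$. We claim that $\U$ has finite dimension.

By (S3), $s=\psi\,\delta^{-1}(\psi^{-1}\D s)$. So the poles of $s$ lie among those of $\psi^{\pm1}$ and have bounded order. The leading coefficient $f$ at a pole $\nu$ solves $L(\nu)f=f\eta(\nu)$. It suffices to show that, for fixed $\nu$, these $f\in\Gamma^{-2/3}$ form a finite-dimensional space.

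We have $f=-\delta^{-1}(Qf)$, and the Cauchy kernel lies in $L^1+L^3$. Werner's inequality \cite{We} states that $\|h*X\|\le c\|h\|_{L^p}\|X\|_q$ for a function $h$, an operator $X$ and $1/p+1/q=1$. It gives
\begin{equation}\label{young}
\|f\|\le c\,\|Qf\|_{3/2}.
\end{equation}
If the space were infinite-dimensional, we could choose solutions $f_k$ of norm one whose matrix elements between the first $k$ Fock states vanish. Then $f_k^\dagger\to0$ weakly. For a Schwartz vector $h$, the sequence $\eta^\dagger f_k^\dagger h=f_k^\dagger L^\dagger h$ is bounded. Since $\eta^\dagger$ has a compact left inverse, $f_k^\dagger\to0$ strongly. As $\|Q\|_{3/2}<\infty$, it follows that $\|Qf_k\|_{3/2}\to0$, which contradicts (\ref{young}).

\head{Extraction of the datum} Let $N=\dim\U$ and choose a basis. Multiplying by $\zeta$ and taking the principal part defines a matrix $M$ with spectrum in $\C_+$. The basis consists of the columns of $WR$, where $R=(\zeta-M)^{-1}$ and the $n\times N$ matrix $W$ is the sum of the residues. For a constant matrix $X$, $WRX\equiv0$ implies $X=0$.

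Since $\D\psi=0$, the principal part of $\psi$ has its columns in $\U$. This defines $I$:
\begin{equation}\label{I}
\psi\equiv WRI .
\end{equation}

Now let $s$ be the principal part of $WR\eta$. It has the form $ZR$ with $Z\in\Gamma^{1/3}$, and $\D s\equiv\D(WR)\eta\equiv0$. Since $Qs$ has coefficients in $\Gamma^{-5/3}$, we may form $s+\delta^{-1}(Qs)$, and $\delta$ maps this to a holomorphic function. By (S3) its leading coefficient at each pole is constant. Subtracting that term and repeating, we see that its whole principal part has constant coefficients. Hence $Z+J\in\Gamma^{-2/3}$ for a unique constant matrix $J$.

The principal part of $\psi JR+WR\eta$ therefore has its columns in $\U$. This defines $C$:
\begin{equation}\label{C}
\psi JR+WR\eta\equiv WRC .
\end{equation}
Multiplying (\ref{C}) on the right by $\zeta-M$ and using (\ref{I}) gives $WRIJ\equiv WR[M,C]$. This is condition (i).

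If (iii) failed, $M$ and $C$ would commute on the offending subspace. There would then be a vector $e\ne0$ with $Je=0$, $Me=\mu e$ and $Ce=ce$. Applying (\ref{C}) to $e$ gives $We\,(\eta(\mu)-c)=0$. Since $\eta(\mu)-c$ is onto, $We=0$, and so $WRe=0$. This is impossible, so $(M,C,I,J)$ is a datum.

\head{Comparison} Build $\Delta$, $F$ and $Y$ from this datum. Denote the resulting solution by $\psi'$ and its operators by $L'$ and $\D'$.

Equation (\ref{C}) says $\psi JR\equiv WRD$. Equation (\ref{I}) and the identity $iII^\dagger=G(\zeta-M^\dagger)-(\zeta-M)G$ give $\psi\,iI^\dagger(\zeta-M^\dagger)^{-1}\equiv WRG$. Together these say $\psi\bJ\bR\equiv WR\,(D,G)$. Since $(D,G)$ is the upper block row of $\Delta$,
\begin{equation}\label{comp}
\psi\,\bJ\bR F\equiv WR\,(1,0).
\end{equation}
Multiplying by $\bI$ gives $\psi(1-\psi'^{-1})\equiv WRI\equiv\psi$. Hence $\Theta:=\psi\psi'^{-1}$ is holomorphic in $\C_+$. It satisfies $L\Theta=\Theta L'$.

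Let $Y_+$ consist of the first $N$ columns of $Y$. By (\ref{key}) the left side of (\ref{comp}) equals $\Theta Y\bR$. Using also (\ref{Y}), we obtain
\begin{equation}\label{onto}
WR\equiv\Theta\,Y_+R,\qquad\D'(Y_+R)\equiv0 .
\end{equation}

Suppose that $\Theta(\mu)$ is not invertible for some $\mu\in\C_+$. Since $\Theta(\mu)\in1+\Gamma^{-1}$, its left null space is nonzero, finite-dimensional and consists of Schwartz bras. This space is invariant under $L(\mu)$, so it contains a bra with $\langle\kappa|L(\mu)=c\langle\kappa|$. Choose a nonzero Schwartz vector with $\eta(\mu)|\gamma\rangle=c|\gamma\rangle$. The functional $k\mapsto\langle\kappa|k(\mu)|\gamma\rangle$ then vanishes on $\D f$ and on $\Theta f$ for every holomorphic $f$.

Take $k=|\kappa\rangle\langle\gamma|$ and $s=\psi\,\delta^{-1}(\psi^{-1}k)$. Then $\D s=k$, so the principal part of $s$ lies in $\U$. By (\ref{onto}), $s=\Theta Y_+Re+f$ with $e\in\C^N$ and $f$ holomorphic. Hence
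\[
k=\Theta\,\D'(Y_+Re)+\D f ,
\]
and the functional vanishes on $k$. But its value there is $\|\kappa\|^2\|\gamma\|^2\neq0$.

So $\Theta$ is invertible throughout $\C_+$. By the reality condition it has no poles in the closed lower half-plane either, and thus $\Theta=\Theta(\infty)=1$. By (\ref{real}) and (\ref{int}), $\psi$ determines $\Phi$ and $A$, and hence the Cauchy data. The two solutions therefore agree for all $t$.

\head{Uniqueness} Suppose that the soliton also arises from a datum $(M_0,C_0,I_0,J_0)$, and put $R_0=(\zeta-M_0)^{-1}$. Let $Y_+$ now refer to that datum. By (\ref{Y}) the columns of $Y_+R_0$ lie in $\U$, so $Y_+R_0=WRS$ for a constant matrix $S$ with $SM_0=MS$.

By (\ref{main}) and (\ref{key}), relations (\ref{I}) and (\ref{C}) also hold for $Y_+$ and the second datum. Comparing them, first at spatial infinity, gives $J_0=JS$, $I=SI_0$ and $SC_0=CS$. Condition (iii) now shows that $S$ is injective. Both data give the same energy, and every eigenvalue contributes a positive amount to (\ref{energy}). So $S$ is bijective, and the proof is complete.

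\section{Soliton-antisoliton scattering}

{\bf Configurations.} Fix $N\ge3$ and put $p(z)=z^N+2t$. The $U(2)$ soliton-antisoliton configurations of \cite{W} with $m=1$ and $h=\frac12\bar z^N$ are $\Phi=(1-2P)(1-2\tilde P)$. Here $P$ and $\tilde P$ project onto the ranges of
\[
T=\binom1z\qquad\text{and}\qquad\tilde T=T_\perp-iT(T^\dagger T)^{-1}p(\bar z),\qquad\text{where}\quad T_\perp=\binom{\bar z}{-1}.
\]

We first find their datum. Let $e_1,\dots,e_N$ be the standard basis, let $Xe_k=e_{k+1}$ with $Xe_N=0$, and let $\mathcal N=2e_1e_N^\dagger$. Put
\[
M=i+\mathcal N,\qquad C=i(1-i\mathcal N)X,\qquad I=2i(-e_2,\,e_1),\qquad J=(e_N,\,e_{N-1})^\dagger .
\]
Conditions (i) and (ii) are immediate, and (iii) holds because the rows $e_N^\dagger X^k$ form a basis.

We have $\mathcal N^2=0$, $\mathcal NI=0$ and $J\mathcal N=0$. Therefore $G=\frac12II^\dagger$, $K=\frac12J^\dagger J$ and $D=-i(1-i\mathcal N)(z-X_t)$, where $X_t=X-t\mathcal N$. The factor $1-i\mathcal N$ drops out of (\ref{main}), which becomes
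\begin{equation}\label{ex}
\Phi=1-(iJ,\ I^\dagger)\,\tilde\Delta^{-1}\binom{I}{iJ^\dagger},\qquad
\tilde\Delta=\begin{pmatrix}-i(z-X_t)&\frac12II^\dagger\\[2pt]-\frac12J^\dagger J&i(z-X_t)^\dagger\end{pmatrix}.
\end{equation}

To compare with \cite{W}, solve $\tilde\Delta\binom fg=\binom{I\phi}{iJ^\dagger\phi}$ for a Schwartz vector $\phi$. One finds $f_k=z^{N-k}f_N$ for $k\ge2$ and $g_k=\bar z^{k-1}g_1$ for $k\le N-1$. Hence $Jf=Tf_N$ and $I^\dagger g=2iT_\perp g_1$. The remaining equations are
\[
p(z)f_N=2T_\perp^\dagger(\phi-iT_\perp g_1),\qquad p(\bar z)g_1=T^\dagger\bigl(\phi-\tfrac i2Tf_N\bigr).
\]
Eliminating $f_N$ and using $T^\dagger T_\perp=0$ gives $i\tilde T^\dagger\tilde Tg_1=\tilde T^\dagger\phi$. So $\tilde P\phi=i\tilde Tg_1$, and
\[
\Phi\phi=\phi-iTf_N-2iT_\perp g_1=(1-2P)(1-2\tilde P)\phi .
\]
The two solutions thus coincide. In particular their energy is exactly $8\pi N$ for every $\theta$.

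\head{Asymptotic states} Let $z_1,\dots,z_N$ be the roots of $z^N+2t$, and let $d=|2t|^{1/N}$. Let $\Phi_j$ be the static lump (\ref{one}) at $z_j$ with
\[
\rho=\frac{1+d^2}{Nd^{N-1}},\qquad\varepsilon_j=\frac1{\sqrt{1+d^2}}\binom1{z_j},\qquad\omega_j=\frac{i(z_j/d)^{N-1}}{\sqrt{1+d^2}}\binom{\bar z_j}{-1}.
\]
Put $\Psi=1+\sum_j(\Phi_j-1)$. \emph{For every fixed $\theta>0$, as $t\to\pm\infty$,}
\begin{equation}\label{asy}
\|\Phi-\Psi\|=O(1/d),\qquad\|\partial_t\Phi\|_2+\|\nabla(\Phi-\Psi)\|_2\to0 .
\end{equation}

For the proof we diagonalize $X_t$. Its eigenvalues are the $z_j$. The right eigenvectors have components $z_j^{N-k}$, and the dual left eigenvectors have components $z_j^{k-1}/(Nz_j^{N-1})$. Rescale the former by $\sqrt{2/(1+d^2)}$ and the latter by the inverse factor. In this basis $J$ has the columns $\sqrt2\,\varepsilon_j$ and $I$ has the rows $\sqrt2\,\rho\,\omega_j^\dagger$.

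Hence $\tilde\Delta=\bigoplus_j\Delta_j+V$. Here $\Delta_j$ is (\ref{one}) with $z_0=z_j$, and $V$ is a matrix of bounded numbers with vanishing diagonal blocks. The operators $F_j=\Delta_j^{-1}$, $F_j(z-z_j)$ and $(z-z_j)F_j$ are bounded uniformly for $0\le\rho\le1$. The identity
\[
(z_l-z_j)F_jV_{jl}F_l=F_j(z-z_j)V_{jl}F_l-F_jV_{jl}(z-z_l)F_l
\]
shows that $\hat F=\bigoplus_jF_j$ satisfies $\hat FV\hat F=O(1/d)$. So $(V\hat F)^2\to0$, and $1+V\hat F$ has a uniformly bounded inverse. Therefore
\[
\tilde\Delta^{-1}-\hat F=-\hat FV\hat F(1+V\hat F)^{-1}=O(1/d).
\]
Inserting this in (\ref{ex}) gives the first half of (\ref{asy}).

Now translate $z_j$ to the origin. Then $\Phi-\Phi_j\to0$ weakly, since the other lumps move off to infinity. The gradient of this difference is bounded in $L^2$, so it tends to zero weakly in $L^2$. The translated $\nabla\Phi_j$ stay in a compact subset of $L^2$, and $\|\nabla\Phi_j\|_2^2=16\pi$ by (\ref{energy}). Hence $\langle\nabla\Phi,\nabla\Phi_j\rangle\to16\pi$, and likewise $\langle\nabla\Phi_l,\nabla\Phi_j\rangle\to0$ for $l\ne j$. It follows that
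\[
\|\partial_t\Phi\|_2^2+\|\nabla(\Phi-\Psi)\|_2^2=2E-16\pi N+o(1)=o(1).
\]

\head{Examples} By (\ref{asy}) all the energy is carried by $N$ separated lumps. They arrive along the rays $\arg z=2\pi j/N$ and leave along these rays rotated by $\pi/N$.

For $N=3$ this proves the $60^\circ$ scattering of \cite{W} at finite $\theta$. The lumps approach noncommutative $\C P^1$ lumps of size $1/3$.

For $N\ge4$ we have $\rho=O(1/d)$ and $\varepsilon_j\varepsilon_j^\dagger=\operatorname{diag}(0,1)+O(1/d)$. Since $\Phi_j$ depends smoothly on its parameters, (\ref{asy}) remains true with
\[
\Psi=\operatorname{diag}\Bigl(1,\ 1-2\sum_j|z_j\rangle\langle z_j|\Bigr).
\]
The incoming and outgoing states then consist of Abelian Gaussian solitons of width $\sqrt\theta$. It was suggested in \cite{W} that the deformation matters only near the origin. For $N\ge3$ it in fact travels with the lumps.

\section{Abelian configurations}

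We now take $n=1$ and assume no fall-off. \emph{Up to a constant phase, every Abelian soliton is given by (\ref{main}) with $I=0$, for a unique point of the Hilbert scheme $\mathcal M_{1,N}$.} By section 4 we only have to derive the fall-off condition at $t=0$.

Multiplying $\psi$ by powers of $(\zeta-\mu)/(\zeta-\bar\mu)$ changes $\Phi$ only by a phase. We may therefore assume that $\psi$ is holomorphic in $\C_+$ and is nowhere the zero operator there. Let $U_p$ be the unitary translation by $p\in\C$. We write $X_p=U_p^\dagger XU_p$, $|p\rangle=U_p|0\rangle$ and $\tilde X(p)=\langle p|X|p\rangle$.

\head{Derivatives} Let $X=\psi(\mu)$ at a regular non-real point. Then $\delta X=-QX\in L^2$. The Fourier multipliers of $\delta$ and $\delta'=\ad\eta(\mu)^\dagger$ have equal modulus. Hence $\delta'X=f+h$ with $f\in L^2$ and $\delta h=0$, so that $h$ is a polynomial.

Convolution with a Gaussian of large variance $s$ makes $f$ and $\delta'X$ uniformly $O(s^{-1/2})$, the latter because $\tilde X$ is bounded. This forces $h=0$, so $\nabla X\in L^2$. Each $R_{\alpha k}$ is a linear combination of $1$ and finitely many such $X$, so $\nabla R_{\alpha k}\in L^2$ as well.

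\head{Limit at infinity} For $X=R_{\alpha k}$, the difference $X_q-X$ is now compact and norm continuous in $q$. So $X$ differs by a compact operator from
\begin{equation}\label{toep}
\int X_q\,e^{-|q|^2/2\theta}\,\frac{d^2q}{2\pi\theta}=\int\tilde X(p)\,|p\rangle\langle p|\,\frac{d^2p}{2\pi\theta}.
\end{equation}
Moreover $\tilde X(p+q)-\tilde X(p)=\langle p|X_q-X|p\rangle\to0$ as $p\to\infty$. Applying (\ref{toep}) to $|p\rangle$ and using dominated convergence gives $(X-\tilde X(p))|p\rangle\to0$. For real $\zeta$, unitarity then implies $|\tilde\psi(p,\zeta)|\to1$.

Every accumulation point of $\tilde\psi(p,\cdot)$ as $p\to\infty$ is thus a scalar function of the form (\ref{rat}) with modulus one on the real axis. For given $\mu_k$ and given maximal orders there are only finitely many such functions. The exterior of a disc is connected, so there is a single limit $b(\zeta)$. By (\ref{toep}), $\psi-b$ is compact.

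We claim that $b=1$. Since $b$ is holomorphic in $\C_+$, it suffices to exclude a zero $\mu\in\C_+$. Put $\lambda=(\zeta-i)/(\zeta+i)$ and $\ell=a^\dagger(aa^\dagger)^{-1}$, so that $\|\ell a^\dagger\|\le1$. At $t=0$,
\begin{equation}\label{eta}
\eta=\beta(\zeta)(a-\lambda^2a^\dagger)=\beta(\zeta)\,a\,(1-\lambda^2\ell a^\dagger),\qquad\beta(\zeta)=-\tfrac i4\sqrt{2\theta}\,(\zeta+i)^2 .
\end{equation}
So $\eta$ has the compact right inverse $\kappa=\beta^{-1}(1-\lambda^2\ell a^\dagger)^{-1}\ell$ and the null vector $|0_\zeta\rangle=(1-\lambda^2\ell a^\dagger)^{-1}|0\rangle$. Both are holomorphic in $\C_+$.

Translating (\ref{int}) gives $\eta(1+\kappa Q_p)\psi_p=\psi_p\eta$, and hence
\[
(1+\kappa Q_p)\,\psi_p|0_\zeta\rangle=c_p(\zeta)|0_\zeta\rangle
\]
with a holomorphic scalar $c_p$. As $p\to\infty$ we have $\|\kappa Q_p\|\to0$, because $\kappa$ and $Q$ are compact, and $\psi_p\to b$ strongly. So $c_p\to b$ locally uniformly.

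By Hurwitz's theorem, $c_p$ has a zero near $\mu$ for all large $p$. There $\psi$ has a null vector. Since $\psi$ is invertible in a punctured neighbourhood of $\mu$, the zero is $\mu$ itself. Thus $\psi(\mu)U_p|0_\mu\rangle=0$ for all large $p$. These Gaussians are real-analytic in $p$ and so span a dense subspace. Hence $\psi(\mu)=0$, which was excluded.

\head{Fall-off} For $\mu\in\C_+$, the operator $\psi(\mu)-1$ is now compact on $\Hs$. Since its commutators with $x$ and $y$ are compact, it is also compact on their common domain with the graph norm. So $\psi(\mu)$ is Fredholm of index zero on both spaces, and its null space lies in that domain. By (\ref{int}) the null space is invariant under $\eta(\mu)$, and by (S2) it consists of Schwartz vectors.

Let $P$ project onto it, and put $\chi=1-P+\frac{\zeta-\mu}{\zeta-\bar\mu}P$. Then $\psi_1=\psi\chi^{-1}$ is holomorphic in $\C_+$ and satisfies $L\psi_1=\psi_1(\eta+Q_1)$. Here $Q_1=\chi\eta\chi^{-1}-\eta$ has a Schwartz symbol, and it is holomorphic in $\C_+$ because $(1-P)\eta(\mu)P=0$. We can therefore repeat the step with $\eta+Q_1$ in place of $\eta$.

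The zeros of the Fredholm family $\psi$ in $\C_+$ have finite total multiplicity, and multiplicities add under products \cite{GS}. So the process stops at a factor that is invertible in $\C_+$, and by reality this factor is $1$. All coefficients of $\psi-1$ thus have Schwartz symbols, which proves the classification.

\head{Absence of antisolitons} For $I=0$ the matrices $M$ and $C$ commute and $G=0$. Let $\Lambda=(M-i)(M+i)^{-1}$. By (\ref{eta}), the kernel of $D$ is spanned by the $N$ columns of
\begin{equation}\label{Xi}
\Xi=\exp\bigl(Z a^\dagger+\tfrac12\Lambda^2a^{\dagger2}\bigr)|0\rangle,\qquad Z=\beta(M)^{-1}\bigl(C-\tfrac t2(1+M^2)\bigr).
\end{equation}
The Gram matrix $\Omega=\Xi^\dagger K\Xi$ is positive definite by the regularity argument of section 3. Solving the triangular system for $\Delta^{-1}\bI$ gives
\begin{equation}\label{ab}
\psi^{-1}=1+iJ(\zeta-M)^{-1}\Xi\,\Omega^{-1}\Xi^\dagger J^\dagger,\qquad\det\psi=\prod_{j=1}^N\frac{\zeta-\mu_j}{\zeta-\bar\mu_j}.
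\end{equation}
The determinant follows from $M\Xi=\Xi M$ and $\Xi^\dagger J^\dagger J\Xi=i(M^\dagger\Omega-\Omega M)$.

In \cite{W}, soliton factors have their poles in the lower half-plane and antisoliton factors in the upper one. For finite rank they contribute their rank to the winding number of $\det\psi$ along the real axis, with opposite signs. This winding number is the topological charge.

We have shown that \emph{the normalized $\psi$ has no poles in $\C_+$, that its charge is $N\ge0$, and that the only Abelian soliton of charge zero is the vacuum.} If a product of dressing factors of any order and rank solves the model with finite energy, then its antisoliton poles either cancel or belong to an overall scalar factor. For instance, the two-factor ansatz of \cite{W} with finite-rank projectors forces $\tilde P\le P$ and collapses to the static soliton $1-2(P-\tilde P)$.

\head{Absence of scattering} To each distinct eigenvalue $\mu$ of $M$ assign the velocity
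\[
\mathrm v(\mu)=\frac{(-2\operatorname{Re}\mu,\ 1-|\mu|^2)}{1+|\mu|^2}.
\]
Different $\mu\in\C_+$ give different velocities. \emph{There are time-independent unitaries $\Phi_\mu^\infty$, each a finite-rank Schwartz perturbation of $1$, such that}
\begin{equation}\label{nosc}
\Phi(t)=1+\sum_\mu U_{\mathrm v(\mu)t}\,(\Phi^\infty_\mu-1)\,U_{\mathrm v(\mu)t}^\dagger+O(1/|t|)
\end{equation}
\emph{in $\|\cdot\|_2$, with the same $\Phi_\mu^\infty$ for $t\to+\infty$ and $t\to-\infty$.} So there is no deflection, no shift of position and no change of shape.

To prove this, split $\C^N$ into the generalized eigenspaces of $M$, which $C$ preserves. Each block is itself a datum and defines a soliton $\Phi_\mu$. In the frame moving with $\mathrm v(\mu)$, the coefficient of $t$ in $\eta(\zeta)$ is
\[
\tfrac12(1+\zeta^2)+\zeta\mathrm v_x+\tfrac12(\zeta^2-1)\mathrm v_y ,
\]
which vanishes at $\zeta=\mu$. On this block, the coefficient of $t$ in $Z$ is then nilpotent. By (\ref{Xi}) we may choose a basis of the kernel of the form $U_{\mathrm v(\mu)t}\,\Xi_\mu(t)$, where $\Xi_\mu$ is a polynomial in $t$ with Schwartz coefficients. The first formula in (\ref{ab}) does not depend on the choice of basis.

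The diagonal blocks of $\Omega$ are now positive definite polynomials in $t$, so their inverses grow at most polynomially. The other blocks are overlaps of Schwartz vectors that separate linearly in $t$, so they decay faster than any power. Hence $\Phi-1=\sum_\mu(\Phi_\mu-1)$ up to a rapidly decaying error.

In its moving frame, $\Phi_\mu-1$ is a rational function of $t$ with values in a fixed finite-dimensional space of operators. It is bounded because $\Phi_\mu$ is unitary. A bounded rational function has the same limit at $t=\pm\infty$ and approaches it as $O(1/|t|)$. This proves (\ref{nosc}).

\head{Example} Take $M=\left(\begin{smallmatrix}i&1\\0&i\end{smallmatrix}\right)$, $C=0$ and $J=(1,0)$, and put $\tau=t\sqrt{2/\theta}$. Then (\ref{ab}) gives
\[
\Phi=1-\frac{2}{1+\tau^2}\Bigl\{\tau^2\bigl(|0\rangle\langle0|+|1\rangle\langle1|\bigr)-i\tau\bigl(|0\rangle\langle1|+|1\rangle\langle0|\bigr)\Bigr\}.
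\]
This is the ring-like bound state of \cite{LP2}.

\section{Concluding remarks}

We have identified the solitons of the noncommutative modified sigma model with ADHM data, on which time evolution acts linearly. Abelian and non-Abelian solitons lie in the same smooth moduli spaces. Abelian lumps never scatter in the $U(1)$ model, yet section 5 shows that they do scatter once they are embedded in $U(2)$.

Three questions remain. For $n\ge2$ we assumed the fall-off of $\psi$, and we have not shown that it follows from finite energy. The estimate (\ref{asy}) does not cover the $90^\circ$ case $N=2$, where the lumps spread as fast as they separate. Finally, our results concern rational $\psi$ and say nothing about solutions that contain radiation.

\end{document}
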